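\documentclass[a4paper,10pt]{article}
\usepackage[hmarginratio=1:1, bottom=3.5cm, top=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{On the Hypercentrality of Dedekind Skew Braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The nilpotency properties of a skew brace are reflected in the solutions of the Yang--Baxter equation attached to it. Caranti, Del Corso, Di Matteo, Ferrara and Trombetti [arXiv:2507.23550] proved that a {\it Dedekind} skew brace, one whose sub-skew braces are all ideals, is centrally nilpotent if it is finite, and is hypercentral under a far weaker hypothesis.

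We give a short elementary proof of their theorem in its full generality, using no classification result and no structure theory of infinite skew braces. The same argument gives all of the following:
\begin{itemize}
\item A Dedekind skew brace is hypercentral if and only if each of its non-zero quotients has an element $x\neq0$ with $x\circ x=x+x$.
\item This condition holds if there is an ascending series of ideals in which each factor is locally finite or has a cyclic underlying group.
\item Under this condition, ideals with an infinite cyclic underlying group are central, and so are non-periodic trivial sub-skew braces.
\end{itemize}
\end{abstract}

\medskip
\noindent{\bf Keywords}: Dedekind skew brace; central nilpotency; hypercentral skew brace

\medskip
\noindent{\bf 2020 Mathematics Subject Classification}\\
{\it Primary}: 16T25\\
{\it Secondary}: 20F19, 20D20

\section{Introduction}

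The Yang--Baxter equation originated in the work of Yang \cite{Yang} and Baxter \cite{Baxter} in mathematical physics. Its set-theoretic non-degenerate solutions are now studied largely through the braces of Rump \cite{Rump0} and the skew braces of Guarnieri and Vendramin \cite{GV}.

A {\it skew brace} $(B,+,\circ)$ consists of two group structures on the same set, linked by the identity
$$a\circ(b+c)=a\circ b-a+a\circ c.$$
It is {\it trivial} when the two operations agree. Every solution has a structure skew brace, whose nilpotency properties govern whether the solution can be retracted to a point (see \cite{CSV}). One therefore looks for natural conditions that force a skew brace to be nilpotent.

One such condition is that every sub-skew brace be an ideal. These {\it Dedekind} skew braces were first studied, for abelian additive groups, by Ballester-Bolinches, Esteban-Romero, Kurdachenko and P\'erez-Calabuig \cite{DedI,DedII}, who showed that the finite ones are centrally nilpotent. Caranti, Del Corso, Di Matteo, Ferrara and Trombetti \cite[Theorem 3.5]{CDDFT} removed the commutativity assumption and covered a large class of infinite skew braces as well.

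The proof in \cite{CDDFT} draws on a good deal of earlier work. The finite case uses the theory of supersoluble skew braces \cite{supersol}, the list of skew braces of order $pq$ \cite{AB}, and the determination of the finite skew braces without proper sub-skew braces \cite[Theorem A]{soluble}, which was obtained from consequences of the classification of finite simple groups. The infinite case refines the given series, relying on the known skew braces with an infinite cyclic underlying group \cite{RumpCyclic,ST}. It then passes to a finite series by means of \cite{Trombetti} and proceeds by induction on the Hirsch length. Truman \cite{Truman} has since proved Sylow and Cauchy theorems for all finite skew braces (see also \cite{trifact}). These can replace the three results quoted in the finite case, but they do not touch the passage to infinite skew braces.

Our purpose is to prove the whole theorem from the basic properties of ideals and elementary group theory. The key is to work with the equation $x\circ x=x+x$ rather than with a series. The results are as follows.

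\begin{itemize}
\item {\it A Dedekind skew brace is hypercentral if $x\circ x=x+x$ has a non-zero solution in each of its non-zero quotients.}\\
This is Theorem \ref{main}, which also gives the statements on infinite cyclic ideals and trivial sub-skew braces. To see that an ideal of prime order $p$ is central, we pass to a quotient in which it lies in every non-zero sub-skew brace. That quotient turns out to be a union of finite ideals of $p$-power order, where the assertion is clear. There is no induction on the order or the rank, and the finite case needs no separate treatment.

\item {\it The hypothesis of \textnormal{\cite[Theorem 3.5]{CDDFT}} provides such solutions.}\\
This gives Corollary \ref{series}, which contains that theorem in full. It rests on two known facts, Lemmas \ref{cauchy} and \ref{cyclic}, of which we include short proofs. The first is Truman's Cauchy theorem, obtained here from two fixed-point counts, without the holomorph or left nilpotency. The second concerns infinite cyclic multiplicative groups and is derived from a four-term recurrence.
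\end{itemize}

The notation and the lemmas are in the next section, and the theorem is proved in Section \ref{secmain}.

\section{Preliminaries}

Let $(B,+,\circ)$ be a skew brace. The common identity of the two groups is $0$. We write $nb$ and $b^n$ for the additive and multiplicative powers of $b$, and $\langle b\rangle_+$ for the additive subgroup it generates. The formula $\lambda_a(b)=-a+a\circ b$ defines a homomorphism $\lambda\colon(B,\circ)\to\operatorname{Aut}(B,+)$, and we put $a\ast b=\lambda_a(b)-b$. Thus
\begin{equation}\label{basic}
a\circ b=a+a\ast b+b\qquad\textnormal{and}\qquad a\circ(b+c)=a\circ b+\lambda_a(c).
\end{equation}
In particular, the conditions $x\circ x=x+x$, $\lambda_x(x)=x$ and $x\ast x=0$ are equivalent. We use the following standard notions and facts (see \cite{BJ,CSV,GV,KSV}).

\begin{itemize}
\item A {\it sub-skew brace} is a subset that is a subgroup for both operations. Any $\lambda$-invariant additive subgroup is one, and hence so is any characteristic subgroup of $(B,+)$. We call $B$ {\it locally finite} if its finitely generated sub-skew braces are finite.
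\item An {\it ideal} is a $\lambda$-invariant sub-skew brace that is normal in both groups. Ideals are the kernels of homomorphisms, and a sum of two ideals is an ideal. The additive subgroup $B\ast B$ generated by all $a\ast b$ is an ideal, and $B/(B\ast B)$ is trivial.
\item The {\it centre} is the ideal $Z(B)=\operatorname{Ker}(\lambda)\cap Z(B,+)\cap Z(B,\circ)$. Iterating, with unions at limit ordinals, gives the upper central series. We call $B$ {\it hypercentral} if this series reaches $B$, and {\it centrally nilpotent} if it does so in finitely many steps. So $B$ is hypercentral as soon as each non-zero quotient has a non-zero centre.
\end{itemize}

If $I$ is an ideal, then every $b\in B$ acts on $I$ in three ways:
\begin{equation}\label{actions}
x\mapsto b+x-b,\qquad x\mapsto\lambda_b(x),\qquad x\mapsto b\circ x\circ b^{-1}.
\end{equation}
These are actions by automorphisms of $(B,+)$ on $(I,+)$, of $(B,\circ)$ on $(I,+)$, and of $(B,\circ)$ on $(I,\circ)$, respectively. All three are trivial exactly when $I\leq Z(B)$. Indeed, if $x$ commutes with $b$ in both groups, then $\lambda_b(x)=x$ and $\lambda_x(b)=b$ both say that $b\circ x=b+x$.

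The three lemmas below hold without the Dedekind property. The first is folklore (compare \cite[Lemma 2.1]{CDDFT}).

\begin{lem}\label{square}
Let $(B,+,\circ)$ be a skew brace. If $x\ast x=0$, then $\langle x\rangle_+$ is a trivial sub-skew brace.
\end{lem}
\begin{proof}
Since $\lambda_x$ fixes $\langle x\rangle_+$ pointwise, $x\circ nx=(n+1)x$ for every integer $n$. Hence $nx=x^n$, and $\lambda_{nx}=\lambda_x^n$ also fixes $\langle x\rangle_+$ pointwise.
\end{proof}

The next result is due to Truman \cite[Theorem 2.1 and Corollary 2.3]{Truman}, and the translation by $b^{-1}$ in the proof is his. Counting cosets replaces his use of Sylow conjugacy in the holomorph.

\begin{lem}\label{cauchy}
Let $(B,+,\circ)$ be a finite skew brace, and $p$ a prime dividing $|B|$. Then $B$ has a trivial sub-skew brace of order $p$.
\end{lem}
\begin{proof}
Let $\Omega$ be the set of all cosets $b+Q$, where $b\in B$ and $Q$ is any Sylow $p$-subgroup of $(B,+)$. Its size is the number of these subgroups times their index, so it is prime to $p$. By \eqref{basic}, $a\circ(b+Q)=a\circ b+\lambda_a(Q)$, so $(B,\circ)$ acts on $\Omega$. A Sylow $p$-subgroup $P$ of $(B,\circ)$ therefore fixes some $b+Q$. Then $P\circ b=b+Q$, because $|P|=|Q|$, and
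$$S=b^{-1}\circ P\circ b=b^{-1}\circ(b+Q)=\lambda_{b^{-1}}(Q)$$
is a sub-skew brace of order $|P|$.

The fixed points of the $p$-group $(S,\circ)$, acting on $(S,+)$ through $\lambda$, form an additive subgroup of order divisible by $p$. An element $x$ of order $p$ in this subgroup satisfies $\lambda_x(x)=x$, and Lemma \ref{square} applies.
\end{proof}

The statements of the last lemma can be found in \cite[Section 5]{CSV} and \cite[Section 4]{ST}. The deduction of (2) from (1) follows \cite{ST} and uses the standard computation for two-sided skew braces (see \cite{Nasy}).

\begin{lem}\label{cyclic}
Let $(B,+,\circ)$ be a skew brace such that $(B,\circ)$ is infinite cyclic.
\begin{itemize}
\item[\textnormal{(1)}] If $(B,+)$ is abelian, then $B$ is trivial.
\item[\textnormal{(2)}] In any case, $B\ast B$ is a trivial skew brace.
\end{itemize}
\end{lem}
\begin{proof}
(1)\quad Let $g$ generate $(B,\circ)$. Choose $g^j\notin\{0,g,-g\}$ and write $g+g^j=g^k$, so that the integers $0,1,j,k$ are distinct. Multiplying by $g^n$ gives
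$$g^{n+1}-g^n+g^{n+j}=g^{n+k}\qquad(n\in\mathbb Z).$$
This recurrence can be solved for the term of highest exponent, and also for the term of lowest exponent. Hence finitely many consecutive powers of $g$ generate $(B,+)$.

Both groups are abelian, so every $\lambda$-invariant additive subgroup is an ideal. This applies to the image $D=\{g\ast y:y\in B\}$ of $\lambda_g-\operatorname{id}$, because each $\lambda_b$ is a power of $\lambda_g$. Suppose $D\neq\{0\}$. Then $B/D$ has finite order $m$, so $mg=g\ast y$ for some $y$, that is,
$$g\circ y=(m+1)g+y.$$
Modulo the ideal $(m+1)B$ this reads $g\circ y=y$. Thus $g\in(m+1)B$, and so $B=(m+1)B$. This is impossible in an infinite finitely generated abelian group. Therefore $D=\{0\}$ and $B$ is trivial.

\medskip

\noindent(2)\quad As $\circ$ is commutative, the right-hand law $(a+b)\circ c=a\circ c-c+b\circ c$ holds too. Expanding $(a+b)\circ(c+d)$ in the two possible orders, we get
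\begin{align*}
&a\circ c+(-c+b\circ c-b)+(-a+a\circ d-d)+b\circ d\\
={}&a\circ c+(-a+a\circ d-d)+(-c+b\circ c-b)+b\circ d.
\end{align*}
So $c\ast b$ and $a\ast d$ commute additively, and $(B\ast B,+)$ is abelian. Since $(B\ast B,\circ)$ is zero or infinite cyclic, (1) completes the proof.
\end{proof}

\section{Dedekind skew braces and hypercentrality}\label{secmain}

\begin{defn}
A skew brace is {\it Dedekind} when each of its sub-skew braces is an ideal.
\end{defn}

This property passes to quotients, since the preimage of a sub-skew brace is a sub-skew brace.

\begin{theo}\label{main}
Let $(B,+,\circ)$ be a Dedekind skew brace in which every non-zero quotient has an element $x\neq0$ with $x\ast x=0$.
\begin{itemize}
\item[\textnormal{(1)}] An ideal $I$ lies in $Z(B)$ if it has prime order, or if one of $(I,+)$ and $(I,\circ)$ is infinite cyclic.
\item[\textnormal{(2)}] $B$ is hypercentral.
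\item[\textnormal{(3)}] A trivial sub-skew brace $X$ lies in $Z(B)$ if $(X,+)$ is not periodic.
\end{itemize}
\end{theo}
\begin{proof}
The hypotheses pass to quotients, so whatever we prove for $B$ holds for its quotients too.

\medskip

\noindent(1)\quad {\it Suppose first that $I$ has prime order $p$.} By Zorn's lemma, there is an ideal $M$ maximal subject to $M\cap I=\{0\}$. Since $I$ embeds in $B/M$, it suffices to show that the actions \eqref{actions} are trivial there. Every ideal properly containing $M$ contains $I$. Replacing $B$ by $B/M$, we may therefore assume that
\begin{equation}\label{monolith}
\textnormal{every non-zero sub-skew brace of $B$ contains $I$.}
\end{equation}

Let $T$ be the union of the finite ideals of $B$. It is an ideal, because a sum of two finite ideals is a finite ideal. Suppose $T\neq B$. The hypothesis on $B/T$ gives an element $a\notin T$ such that $a\ast a$ lies in a finite ideal $F$. By Lemma \ref{square}, applied in $B/F$, the set $A=\langle a\rangle_++F$ is a sub-skew brace and hence an ideal. It is infinite, since $a\notin T$, so $(A/F,+)$ is infinite cyclic. Some positive multiple of $a$ centralizes the finite group $(F,+)$, so $C=Z(A,+)$ is not periodic. Put $n=|F|$. All periodic elements of $C$ lie in $F$, so $nC$ is non-zero and torsion-free. But $nC$ is characteristic in $(A,+)$ and is thus a sub-skew brace, contrary to \eqref{monolith}. Hence $T=B$.

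Now let $b\in B$, and choose a finite ideal $E$ containing $b$ and $I$. By \eqref{monolith}, $I$ is the only sub-skew brace of prime order in $E$, so $|E|$ is a power of $p$ by Lemma \ref{cauchy}. A $p$-group can only act trivially on a group of order $p$. Thus $b$ acts trivially on $I$ in all three ways, and $I\leq Z(B)$.

\medskip

{\it Suppose next that $(I,+)$ is infinite cyclic.} Its characteristic subgroup $3I$ is a sub-skew brace, hence an ideal of $B$, and $I/3I\leq Z(B/3I)$ by the first case. An automorphism of $\mathbb Z$ that is the identity modulo $3$ is the identity, so the first two actions in \eqref{actions} are trivial. In particular, $(I,\circ)=(I,+)$, and the same reasoning applies to the third action.

\medskip

{\it Suppose finally that $(I,\circ)$ is infinite cyclic.} By Lemma \ref{cyclic} (2), the additive group of $I\ast I$ is zero or infinite cyclic, so $I\ast I\leq Z(B)$ by the second case. The quotient $I/(I\ast I)$ is trivial, so its additive group is cyclic. Being central-by-cyclic, $(I,+)$ is abelian. Then $I$ is trivial by Lemma \ref{cyclic} (1), and the second case gives $I\leq Z(B)$.

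\medskip

\noindent(2)\quad By Lemma \ref{square}, each non-zero quotient of $B$ contains a non-zero trivial sub-skew brace that is a cyclic group, and therefore one that is infinite cyclic or of prime order. This is an ideal of the quotient, and it is central there by (1).

\medskip

\noindent(3)\quad If $x\in X$ has infinite order, then $\langle x\rangle_+$ is an ideal, so $x\in Z(B)$ by (1). Fix such an $x$. If $y\in X$ has finite order, then $x+y$ has infinite order, because $x$ is central. Hence $y=-x+(x+y)\in Z(B)$.
\end{proof}

\begin{rem}
The $p$-group argument and the reduction of an infinite cyclic ideal modulo a prime are taken from the proof of \cite[Theorem 3.5]{CDDFT}. Factoring out an ideal containing $a\ast a$ also occurs in that paper, in the proof of its Corollary 3.12. The choice of $M$ is the classical passage to a subdirectly irreducible quotient. It is the proof that $T=B$ in this quotient which replaces the reduction to a finite series and the induction on the Hirsch length.
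\end{rem}

We now recover \cite[Theorem 3.5]{CDDFT}. Arbitrary trivial factors can be allowed at no cost.

\begin{cor}\label{series}
Let $(B,+,\circ)$ be a Dedekind skew brace with an ascending series of ideals in which each factor is locally finite, or has a cyclic additive or multiplicative group, or is trivial.
\begin{itemize}
\item[\textnormal{(1)}] $Z(B)$ contains every ideal $I$ for which $(I,+)$ or $(I,\circ)$ is infinite cyclic.
\item[\textnormal{(2)}] $B$ is hypercentral.
\item[\textnormal{(3)}] $Z(B)$ contains every trivial sub-skew brace whose additive group is not periodic.
\end{itemize}
In particular, finite Dedekind skew braces are centrally nilpotent.
\end{cor}
\begin{proof}
Let $(B_\alpha)$ be the series, and $N$ a proper ideal of $B$. The first term not contained in $N$ has the form $B_{\alpha+1}$, and its image $H$ in $B/N$ is a non-zero quotient of $B_{\alpha+1}/B_\alpha$. By Theorem \ref{main}, it is enough to find $x\in H\setminus\{0\}$ with $x\ast x=0$.

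If $H$ is trivial, any non-zero element will do. If $H$ is locally finite, apply Lemma \ref{cauchy} to a non-zero finite sub-skew brace. Otherwise one of the two groups of $H$ is infinite cyclic. If it is $(H,+)$, then $\operatorname{Aut}(H,+)$ is finite, and we take $x\neq0$ in the kernel of the $\lambda$-map of $H$. If it is $(H,\circ)$, we take $x\neq0$ in $H\ast H$ and use Lemma \ref{cyclic} (2).
\end{proof}

\begin{rem}
For finite $B$ the equality $T=B$ is automatic, and Lemma \ref{cyclic} is not needed. Central nilpotency then follows from Lemma \ref{cauchy} and the first and third paragraphs of the proof of Theorem \ref{main} (1).
\end{rem}

\begin{cor}\label{criterion}
A Dedekind skew brace is hypercentral if and only if each of its non-zero quotients has an element $x\neq0$ with $x\ast x=0$.
\end{cor}
\begin{proof}
Sufficiency is Theorem \ref{main}. For necessity, apply the proof of Corollary \ref{series} to the upper central series, whose factors are trivial.
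\end{proof}

Whether all Dedekind skew braces are hypercentral is asked in \cite[Question 3.13]{CDDFT}. We do not settle this, but Corollary \ref{criterion} shows that it is equivalent to the following.

\begin{quest}
Does every non-zero Dedekind skew brace contain an element $x\neq0$ with $x\ast x=0$?
\end{quest}

\end{document}
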